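\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\title{An elementary approach to the hyperbolic components of cosine functions with a fixed critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qiu and Wang proved that the hyperbolic components of the family $v(\cos z-1)$ are bounded, that they are Jordan domains once a single puncture is filled, and that the capture components are quasidisks. We give a shorter, self-contained proof of all three statements. One explicit invariant cut replaces the theory of dynamic and parameter rays, and the argument principle replaces the phase-parameter homeomorphism.
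\end{abstract}

\section{Introduction}\label{sec:intro}

Questions about the density of hyperbolicity lead naturally to the topology of hyperbolic components. For cubic polynomials with a fixed critical point, Faught \cite{Fau92} and Roesch \cite{Roe07} showed by para-puzzles that the bounded components are Jordan domains. The same conclusion was later reached through rigidity, for McMullen maps \cite{QRWY15} and for cubic polynomials with a periodic critical point \cite{Wan21}. Transcendental families can behave differently: every hyperbolic component of the exponential family is unbounded (see \cite{RS09}).

Qiu and Wang \cite{QW26} studied the cosine functions with a fixed critical point,
$$z\mapsto v(\cos z-1),\qquad v\in\C^*.$$
The substitution $z\mapsto-2z$ keeps the parameter and turns this map into
$$f_v(z)=v\sin^2z,$$
which is the form we use. The critical values are the superattracting fixed point $0$ and the point $v$. Let $B_v$ be the immediate basin of $0$, and let $c_n(v)=f_v^n(v)$, an entire function of $v$. Let $\cH$ be the set of parameters for which the orbit of $v$ tends to an attracting cycle. Its components, the hyperbolic components, fall into three types:
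\begin{itemize}
\item Type A: $v\in B_v$. We write $\cH_0$ for the set of these parameters.
\item Type C: $v\notin B_v$, and $c_m(v)\in B_v$ for a least integer $m\ge1$.
\item Type D: the orbit of $v$ tends to an attracting cycle other than $\{0\}$.
\end{itemize}
The main results of \cite{QW26} are the following.

\begin{theorem}\label{thm:bounded}
All hyperbolic components are bounded. The set $\cH_0$ is the only component of type A and is homeomorphic to a punctured disk. Each component of type C or D is homeomorphic to a disk.
\end{theorem}

\begin{theorem}\label{thm:jordan}
The set $\cH_0\cup\{0\}$ and all components of type C or D are Jordan domains.
\end{theorem}

\begin{theorem}\label{thm:quasi}
Every component of type C is a quasidisk.
\end{theorem}

The proof in \cite{QW26}, the only one we know of, relies on dynamic rays, parameter rays and landing theorems for both. It also uses the cosine puzzle of \cite{QW25}, quasiconformal surgery, a homeomorphism between dynamical and parameter graphs, and copies of the Mandelbrot set. We prove the three theorems without any of these tools, and so we do not recover the additional information in \cite{QW26} about rays and Mandelbrot copies. There are three simplifications.
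\begin{enumerate}
\item For $\im v>0$, an inverse branch of $f_v$ maps a fixed half-strip into itself. This gives an invariant cut from $0$ to $\infty$ on the whole half-plane of parameters. The cut bounds the components of all three types at once, and it generates a puzzle labelled by binary words.
\item The parameter annuli are preimages of one fixed annulus under the holomorphic functions $c_n$. The argument principle bounds their degrees, and a short count of words shows that the sum of their moduli diverges.
\item Every other prime end impression is shown to be a point by countability, so renormalization is never needed.
\end{enumerate}

Several ideas are borrowed. Divergence of moduli through ``two children'' is due to Branner, Hubbard and Yoccoz \cite{BH92,Hub93,Mil00}, and its use in parameter planes goes back to Yoccoz \cite{Hub93}; see also \cite{Fau92,Roe07}. Translates of a ray confine Fatou components in \cite{QW25}. Lemma \ref{lm:rational} adapts the classical landing argument for periodic rays \cite[\S18]{Mil06}. The limit domain in Lemma \ref{lm:disjoint} follows an idea of Petersen and Ryd \cite{PR00}. Holomorphic motions are applied to capture components in \cite{Wan21,WQ19,QW26}.

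The paper is arranged as follows. In \S\ref{sec:basic} we construct the cut and prove boundedness. In \S\ref{sec:param} we prove Theorem \ref{thm:bounded} and the type D case of Theorem \ref{thm:jordan}. The para-puzzle is built in \S\ref{sec:puzzle}. Theorem \ref{thm:jordan} is completed in \S\ref{sec:lc}, and Theorem \ref{thm:quasi} is proved in \S\ref{sec:quasi}.

\section{Basic properties}\label{sec:basic}

Write $\D_r=\{|z|<r\}$, $\D=\D_1$ and $e(t)=e^{2\pi it}$. Let $\mathbb H$ be the open upper half-plane and $\cQ$ the open first quadrant. We drop the subscript $v$ when it is fixed. The maps $f_v$, $f_{-v}$, $f_{\bar v}$ are conjugate, so the parameter plane is symmetric in both axes.

Besides classical function theory and the local theory of fixed points, we use the following standard facts.
\begin{itemize}
\item[(F1)] The singular values of $f_v$ are $0$ and $v$, and all their preimages are simple critical points. Let $W$ be a simply connected domain containing at most one of the two values. Then each component of $f_v^{-1}(W)$ is simply connected. It covers $W$ twice if $W$ contains a singular value, and once otherwise.
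\item[(F2)] The immediate basin of a parabolic cycle, or of an attracting cycle other than $\{0\}$, contains $v$. For $v\in\cH$ there is no indifferent cycle. See \cite{Ber93}.
\item[(F3)] (Snail Lemma, \cite[\S16]{Mil06}.) Let $F$ be holomorphic near a fixed point $x$. If a curve $\gamma$ avoids $x$, satisfies $F(\gamma(s-1))=\gamma(s)$ and tends to $x$ as $s\to-\infty$, then $|F'(x)|>1$ or $F'(x)=1$.
\item[(F4)] A holomorphic motion of a subset of $\C$ over a simply connected domain extends to a holomorphic motion $h_v$ of $\C$ \cite{Slo91}. If $c$ is holomorphic, then $v\mapsto h_v^{-1}(c(v))$ is locally quasiregular (\cite[IV.3]{DH85}; see also \cite{Roe00}).
\end{itemize}
A family of sets $W_v$ is called \emph{open} if $\{(v,z):z\in W_v\}$ is open. In an open family, the components containing a continuously moving point again form an open family, because a compact path survives perturbation. For example, $B_v$ is an open family.

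\subsection{The B\"ottcher map}

\begin{lemma}\label{lm:bottcher}
For $v\ne0$ there are $r_v\in(0,1]$ and an odd univalent map $\psi_v:\D_{r_v}\to B_v$ with $\psi_v'(0)=1/v$ and $f_v(\psi_v(w))=\psi_v(w^2)$, such that:
\begin{enumerate}
\item If $v\notin\cH_0$, then $r_v=1$ and $\psi_v(\D)=B_v$. If $v\in\cH_0$, then $r_v<1$ and $v=\psi_v(\Phi(v))$ with $|\Phi(v)|=r_v^2$.
\item $r_v\ge|v|/(1+|v|)$ and $|v|\ge r_v/(1+r_v)$. In particular $\cH_0\supset\{0<|v|<1/2\}$. Moreover $\Phi(v)\sim v^2$ as $v\to0$.
\item $r_v$ is continuous, and $\psi_v(w)$ and $\Phi(v)$ are holomorphic.
\end{enumerate}
\end{lemma}
\begin{proof}
The local inverse B\"ottcher map $\psi_v$ is odd, and its Taylor coefficients are holomorphic in $v$. Let $r_v\le1$ be maximal such that it extends univalently to $\D_{r_v}$. By (F1), a univalent $\psi_v$ on $\D_s$ extends univalently to $\D_{\sqrt s}$ exactly when $v\notin\psi_v(\D_s)$. So if $r_v<1$, then $v=\psi_v(\Phi)$ with $|\Phi|=r_v^2$. If $r_v=1$, then $\psi_v(\D)$ omits $v$ and is a component of its own preimage, so it equals $B_v$. This proves 1.

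Part 2 follows from Koebe's growth and distortion theorems at $w=\Phi(v)$ when $r_v<1$, and from the one-quarter theorem when $r_v=1$.

Suppose $v_k\to v\ne0$ and $r_{v_k}\to r$. By Koebe's theorem $\psi_{v_k}\to\psi_v$ on $\D_r$, so $r_v\ge r$. If $r<1$, then $v=\psi_v(w)$ for some $|w|=r^2$, so $r_v=r$. Thus $r_v$ is continuous. Holomorphy follows from local boundedness and the Implicit Function Theorem.
\end{proof}

The condition $c_m(v)\in B_v$ is open, and it is also closed in $\cH$. Indeed, if $c_m(v_k)=\psi_{v_k}(w_k)$ and $v_k\to v\in\cH$, then $c_n(v)\to0$. Hence $\sup|w_k|<1$, and Lemma \ref{lm:bottcher} gives $c_m(v)\in B_v$. So the type and the integer $m$ are constant on each hyperbolic component.

\subsection{An invariant cut}

Let $v\in\mathbb H$ and
$$\Sigma=\{z:|\re z|<\pi/2,\ \im z<0\}.$$
The map $f$ sends $\partial\Sigma$ onto the ray $v[0,\infty)$, and $\Sigma$ conformally onto the complement of this ray. That complement contains $\overline\Sigma\setminus\{0\}$. Let $g$ be the inverse branch, extended by $g(0)=0$ and $g(\infty)=\infty$. The sets $\Sigma_n=g^n(\Sigma)$ are Jordan domains in the sphere with $0$ and $\infty$ on their boundaries, and $\overline\Sigma_{n+1}\subset\Sigma_n\cup\{0,\infty\}$. Define
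$$\Gamma=\C\cap\bigcap_n\overline\Sigma_n=\{z:f^n(z)\in\overline\Sigma\text{ for all }n\ge0\},\qquad L=\Gamma\cup(-\Gamma).$$
Then $\Gamma\cup\{\infty\}$ is a continuum and $0\in\Gamma\subset\Sigma\cup\{0\}$. The map $f:\Gamma\to\Gamma$ is bijective, and $f^{-1}(\Gamma)=L+\pi\mathbb Z$. The family $\C\setminus\Gamma_v$ is open.

The set $\C\setminus L$ has two components, the increasing unions of the two components of $\C\setminus(\overline\Sigma_n\cup-\overline\Sigma_n)$. We call them the \emph{right side}, which contains $(0,\infty)$, and the \emph{left side}. They are exchanged by $z\mapsto-z$.

\begin{lemma}\label{lm:cut}
Let $v\in\mathbb H$.
\begin{enumerate}
\item If $z$ and $f(z)$ lie in $\Sigma\setminus\Gamma$, they are on the same side of $L$.
\item $\psi(w)\in\Gamma$ if and only if $w\in[0,r_v)$.
\item If $v\notin\cH_0$, every point of $\Gamma$ whose orbit tends to an attracting cycle lies in $B$.
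\end{enumerate}
\end{lemma}
\begin{proof}
The set $\Sigma_n\setminus\overline\Sigma_{n+1}$ has one component on each side. Since $g$ preserves orientation and fixes $0$ and $\infty$, it takes right boundary arcs to right boundary arcs, and left to left. This gives 1.

For small $w>0$ we have $\psi(w)\sim w/v$, so $\psi(w)\in\Sigma$. Hence $\psi((0,s))\subset\Gamma$ for small $s$. Whenever this inclusion holds, the connected set $\psi((0,\min(\sqrt s,r_v)))$ cannot meet $\partial\Sigma$, so it lies in $\Gamma$ too. Thus $\psi([0,r_v))\subset\Gamma$.

Now let the orbit of $z\in\Gamma\setminus\{0\}$ tend to an attracting cycle. Cycles in $\Sigma$ are repelling, by Schwarz's Lemma applied to $g$. So $f^n(z)=\psi(w_n)\to0$, with $w_{n+1}=w_n^2$ for large $n$. Put $\varphi=\arg v$ and fix $0<\eta<\frac13\min(\varphi,\pi-\varphi)$. Since $\psi(w_n)\in\Sigma$, for large $n$ the point $w_n$ has an argument $t_n\in[\varphi-\pi-\eta,\varphi+\eta]$. No point of this interval differs from $2t_n$ by a nonzero multiple of $2\pi$. Hence $t_{n+1}=2t_n$ as real numbers, which forces $t_n=0$. As $f$ is injective on $\Gamma$, parts 2 and 3 follow.
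\end{proof}

\subsection{Boundedness}

Since $|\sin z|\ge|\sinh\im z|$, for every $X$ there is $R_X$ such that
\begin{equation}\label{eq:escape}
|v|\ge1/4,\quad|\re z|\le X,\quad|z|\ge R_X\quad\Longrightarrow\quad|f_v(z)|\ge2|z|.
\end{equation}
So a bounded orbit in the strip $|\re z|\le X$ lies in $\D_{R_X}$. Fix $R=2R_{3\pi/2}$.

By Lemma \ref{lm:cut}, the image of $\psi_v$ meets $L+\pi\mathbb Z$ only in $L$. It therefore lies between $L-\pi$ and $L+\pi$, where $|\re z|<3\pi/2$. It consists of bounded orbits, so
\begin{equation}\label{eq:bound}
|\psi_v|\le R/2\qquad\text{for }|v|\ge1/4.
\end{equation}
Here we pass from $v\in\mathbb H$ to all $v$ by symmetry and continuity.

\begin{proposition}\label{prop:bounded}
The functions $c_n$, $n\ge0$, are uniformly bounded on each hyperbolic component. In particular, as $c_0(v)=v$, each component is bounded.
\end{proposition}
\begin{proof}
On $\cH_0$ use \eqref{eq:bound}, and the Maximum Modulus Principle for $|v|<1/4$.

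Let $\cU$ be of type C or D. By symmetry it suffices to treat $\cU^+=\cU\cap\mathbb H$. This set is connected, because a component that meets $\mathbb R$ is symmetric in $\mathbb R$. If $c_n(v)\in L+\pi\mathbb Z$, then $c_{n+1}(v)\in B_v$ by Lemma \ref{lm:cut}. This never happens for type D, nor for type C with $n\le m-2$. In these cases $c_n(v)$ stays between the same two consecutive translates of $L_v$ throughout $\cU^+$, so $\re c_n$ varies by less than $2\pi$.

For type C and $n\ge m-1$, the point $c_n(v)$ lies in one of the disjoint sets $B_v+k\pi$. The integer $k$ is constant on $\cU^+$, so $\re c_n$ varies by less than $3\pi$.

The critical orbit of any one parameter of $\cU^+$ is bounded. Hence the $\re c_n$ are uniformly bounded on $\cU^+$, and \eqref{eq:escape} applies.
\end{proof}

\section{Parameterization of hyperbolic components}\label{sec:param}

\subsection{The component of type A}

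\begin{proposition}\label{prop:A}
There is a conformal isomorphism $\chi:\cH_0\cup\{0\}\to\D$ with $\chi^2=\Phi$ and $\chi'(0)=1$. It preserves each axis and each quadrant.
\end{proposition}
\begin{proof}
Put $\Phi(0)=0$. The set $\cH_0$ is bounded and $r_v$ is continuous, so $\Phi:\cH_0\cup\{0\}\to\D$ is proper. Its only zero is the double zero at the origin. Hence the domain is connected and the degree is two. Since $\Phi$ is even, it is a conformal function of $v^2$, and $\chi=\sqrt\Phi$ is conformal. The last assertion follows from symmetry.
\end{proof}

\subsection{Components of type C and D}

\begin{lemma}\label{lm:fill}
Let $\cU$ be $\cH_0\cup\{0\}$ or a component of type C or D. Then $\cU$ is simply connected. If its Riemann map extends continuously to $\overline\D$, then $\cU$ is a Jordan domain.
\end{lemma}
\begin{proof}
Let $\Omega$ be a Jordan domain that meets $\cU$, with $\partial\Omega\subset\overline\cU$. We claim that $\Omega\subset\cU$. Let $p$ be the period of the cycle attracting $v$ for $v\in\cU$. The $c_n$ are uniformly bounded on $\Omega$. By Vitali's Theorem, $c_{np}(v)$ converges on $\Omega$ to a holomorphic fixed point of $f_v^p$. Where this point is repelling, the orbit must land on it, so $c_{(n+1)p}(v)=c_{np}(v)$ for some $n$. These equations fail for small $v\ne0$, so they have countably many solutions. Hence the multiplier has modulus at most $1$ on $\Omega$. The modulus is less than $1$ somewhere, and therefore everywhere. Thus $\Omega\setminus\{0\}\subset\cH$. Since $\cH_0$ contains a punctured neighborhood of $0$, the claim follows.

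The claim gives simple connectivity. If two radii had the same endpoint under the extended Riemann map, their images would bound such an $\Omega$. The map would then be constant on an arc of $\partial\D$, which is impossible.
\end{proof}

Theorem \ref{thm:bounded} follows from Propositions \ref{prop:bounded} and \ref{prop:A} and Lemma \ref{lm:fill}.

\begin{lemma}\label{lm:criterion}
Let $\cU$ be of type C or D and let $\Theta:\cU\to\D$ be proper and holomorphic. Suppose that for each $\omega\in\partial\D$, only countably many points are limits of sequences along which $\Theta\to\omega$. Then $\cU$ is a Jordan domain and $\Theta$ extends continuously to $\overline\cU$.
\end{lemma}
\begin{proof}
In the Riemann coordinate, $\Theta$ is a finite Blaschke product. So each cluster set of the Riemann map is a countable continuum, that is, a point. Apply Lemma \ref{lm:fill}.
\end{proof}

\begin{lemma}\label{lm:count}
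Fix $p\ge1$ and $|\omega|=1$. There are only countably many $v\in\overline\cH\setminus\{0\}$ for which $f_v^p$ has a fixed point of multiplier $\omega$.
\end{lemma}
\begin{proof}
Consider the analytic set $\{(v,z):f_v^p(z)=z,\ (f_v^p)'(z)=\omega\}$. The coordinate $v$ is nonconstant on any curve in this set. So a non-isolated point $(v,z)$ gives an indifferent cycle for every parameter near $v$. By (F2), all points above $\overline\cH$ are isolated.
\end{proof}

\begin{proposition}\label{prop:D}
Components of type D are Jordan domains.
\end{proposition}
\begin{proof}
Let $\Theta(v)$ be the multiplier of the cycle attracting $v$. By Proposition \ref{prop:bounded}, as $v$ tends to a boundary point these cycles accumulate on cycles of the limit map. A limit cycle cannot be $\{0\}$, since $B_v$ is an open family. It cannot be another attracting cycle, by (F2). So $\Theta$ is proper, and Lemmas \ref{lm:count} and \ref{lm:criterion} apply.
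\end{proof}

For a component $\cU$ of type C we set $\Phi_\cU(v)=\psi_v^{-1}(c_m(v))$. By Lemma \ref{lm:bottcher}, $\Phi_\cU:\cU\to\D$ is proper and holomorphic.

\section{Para-puzzles}\label{sec:puzzle}

\subsection{Puzzle pieces}

Let $\cW=\{v\in\mathbb H:1/4<|v|<R\}$. On $\cW$ we have $r_v>1/5$. By Koebe's theorems we can fix $0<\delta<1/25$ and $\epsilon=5\delta$ such that
$$\psi_v(\overline\D_\delta)\subset\D_\epsilon,\qquad\D_{2\epsilon}\subset\psi_v(\D_{\sqrt\delta})\qquad(v\in\cW).$$
Let $V_v$ be the component of $\D_R\setminus(\Gamma_v\cup\psi_v(\overline\D_\delta))$ containing the half-annulus $\{\epsilon\le|z|<R,\ \im z\ge0\}$. It is simply connected. By Lemma \ref{lm:cut} and \eqref{eq:bound}, it contains $\psi_v(w)$ whenever $\delta<|w|<r_v$ and $w\notin(0,1)$.

The \emph{standard arcs} of depth $n$ are the components of $\{t\in\mathbb R/\mathbb Z:2^nt\ne0\}$. The \emph{shifted arcs} are those of $\{t:2^nt\ne1/2\}$. Any finitely many angles lie in distinct shifted arcs of depth $n$ when $n$ is large. For an arc $J$ of depth $n$ put
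$$T_J=\{\rho\,e(t):t\in J,\ \delta^{2^{-n}}<\rho<r_v\}.$$
When $T_J\neq\varnothing$, the \emph{piece} $P_J(v)$ is the component of $f_v^{-n}(\pm V_v)$ containing $\psi_v(T_J)$. The sign is $+$ for standard arcs and $-$ for shifted arcs. The pieces form open families.

Standard arcs $J_x$ are labelled by binary words $x$, the common first digits of their angles, and we write $P_x$ for their pieces. For example, $J_{01}=(1/4,1/2)$.

\begin{lemma}\label{lm:pieces}
The pieces are simply connected and omit $\psi(\overline\D_\delta)$. Moreover:
\begin{enumerate}
\item $P_{J+1/2}=-P_J$. In positive depth, $f:P_J\to P_{2J}$ has degree $2$ if $v\in P_{2J}$, and degree $1$ otherwise.
\item Distinct arcs of the same kind and depth have disjoint pieces, and $P_J\cap\psi(\D_{r_v})=\psi(T_J)$.
\item $P_0$ lies on the right side of $L$ and $P_1$ on the left. Both lie in $V\cap\{2\epsilon\le|z|<R/2\}$. Hence $P_{x0}\cup P_{x1}\subset P_x$.
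\end{enumerate}
\end{lemma}
\begin{proof}
The first sentence and part 1 follow from (F1) and symmetry.

If two distinct arcs had the same piece, iteration would give $P_J=P_{J+1/2}=-P_J$ for some $J$ of positive depth. But a simply connected domain invariant under $z\mapsto-z$ contains $0$. So the pieces are disjoint. If $\psi(w)\in P_J$, then $\psi(w^{2^n})\in\pm V$. Thus $w\in T_{J'}$ for an arc $J'$ of the same kind and depth, and $J'=J$.

The piece $P_0$ avoids $L+\pi\mathbb Z$ and $\psi(\D_{\sqrt\delta})$. It meets the connected set $\psi(\D_{r_v}\cap\mathbb H)$, which avoids $L$ and contains small positive numbers. So $P_0$ lies between $L$ and $L+\pi$, and \eqref{eq:escape} gives $P_0\subset\D_{R/2}$. The same bounds hold for $P_1=-P_0$. Both pieces are connected and meet $V$, so they lie in $V$.
\end{proof}

\begin{lemma}\label{lm:compact}
Let $J$ be an arc of either kind and $x$ a word with $\overline{J_x}\subset J$. Suppose that $v_k\to v\in\cW$, that $P_x(v)$ is defined, and that $z_k\in P_x(v_k)$ tends to $z$. Then $z\in P_J(v)$.
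\end{lemma}
\begin{proof}
Along a subsequence, $\overline{P_x(v_k)}$ has a Hausdorff limit $Z\ni z$. It is a continuum that meets $P_J(v)$. So it suffices to show $f_v^n(Z)\subset\pm V_v$, where $n$ is the depth of $J$. After applying $f^n$, and $z\mapsto-z$ if necessary, we may assume $J=(0,1)$. Then $x$ is a nonconstant word.

Since $Z\subset\{2\epsilon\le|z|\le R/2\}$, we only need $Z\cap\Gamma_v=\varnothing$. A point of $Z\cap\Gamma_v$ has its whole orbit in the open set $\Sigma$. So for large $k$, some point of $P_x(v_k)$ stays in $\Sigma$ for as many steps as $x$ has letters. By Lemma \ref{lm:cut} it stays on one side of $L$. By Lemma \ref{lm:pieces}, $x$ is then constant, a contradiction.
\end{proof}

Let $A$ be the closed half-annulus $\{2\epsilon\le|z|\le R/2,\ \im z\ge0\}$. It is independent of $v$ and lies in every $V_v$.

\begin{lemma}\label{lm:axes}
For $v\in\cW\cap\cQ$ we have $P_{01}(v)\subset A$. For fixed $j\ge0$, the set $\{v\in\cW\cap\cQ:c_j(v)\in P_{01}(v)\}$ does not accumulate on the real axis. If $j\ge1$, it does not accumulate on the imaginary axis either.
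\end{lemma}
\begin{proof}
For $v\in\cQ$, the closed fourth quadrant $E$ lies in $-v\mathbb H\cup\{0\}$, and $g(-v\mathbb H)=\Sigma\cap\{\re z>0\}$. So $g(E)\subset E$, and the subset $\bigcap g^n(E)$ of $\Gamma$ joins $0$ to $\infty$ within $E$. Hence the left side of $L$ misses $\cQ$, and so does $P_1$.

In particular $P_1$ misses $v[0,\infty)$, so $P_{11}$ misses $\partial\Sigma$. The piece $P_{11}$ accumulates on $\psi((0,r_v))\subset\Sigma$, so $P_{11}\subset\Sigma$. Thus $P_{01}=-P_{11}\subset(-\Sigma)\cap A$.

Let $v_k\to v$ with $z_k=c_j(v_k)\in P_{01}(v_k)$. If $v$ is imaginary and $j\ge1$, then $c_j(v)$ lies on the negative imaginary axis, which misses $A$. If $v>0$, then $c_j(v)\ge0$, so $z_k$ tends from within $-\Sigma$ to a point of $(0,\pi/2]$. Then $v_k$ and $\sin z_k$ have small positive arguments, and $f_{v_k}(z_k)\in\cQ$. This contradicts $f_{v_k}(z_k)\in P_1(v_k)$.
\end{proof}

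\subsection{Para-puzzle pieces and their degrees}\label{ss:para}

Fix an irrational $\theta=0.a_1a_2\ldots\in(0,1/2)$, written in base two, and let $u_n=a_1\ldots a_n$. Write $m\prec n$ if $0\le m<n$ and $u_m$ is a suffix of $u_n$. Let $b(n)$ be the number of such $m$, and $\tau(n)$ the largest one. Define the decreasing open sets
$$\Lambda_n=\{v\in\cW\cap\cQ:v\in P_{u_n}(v)\}.$$
By Lemma \ref{lm:pieces}, a parameter $v\in\cH_0\cap\cW\cap\cQ$ lies in $\Lambda_n$ exactly when $\Phi(v)\in T_{J_{u_n}}$. Consequently
\begin{equation}\label{eq:radius}
r_v^{2^n}\ge\delta^{1/2}\qquad\text{on }\overline\Lambda_n.
\end{equation}

For large $n$, the set $\overline\Lambda_n$ is a compact subset of $\cW\cap\cQ$. Indeed $|v|\le R/2$ on it, and $|v|>1/3$ by \eqref{eq:radius} and Lemma \ref{lm:bottcher}. It avoids both axes by Lemma \ref{lm:axes}, since $u_n$ contains $01$ after its first letter. We consider only such $n$ from now on. Lemma \ref{lm:compact} gives
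\begin{equation}\label{eq:nest}
\overline\Lambda_n\subset\Lambda_m\qquad\text{if the word }a_{m+1}\ldots a_n\text{ contains both letters}.
\end{equation}
This applies to $m=\tau(n)$, because $u_n$ is nonconstant and has period $n-\tau(n)$. By compactness, we can fix a Jordan domain $D\supset A$ with $D\subset V_v$ for all $v\in\overline\Lambda_n$ and all these $n$.

\begin{proposition}\label{prop:degree}
The map $c_n:\Lambda_n\cap c_n^{-1}(D)\to D$ is proper, of degree at most $2^{b(n)}$.
\end{proposition}
\begin{proof}
Write $P(v)=P_{u_n}(v)$ and $d=2^{b(n)}$. Let $v\in\overline\Lambda_n$, and let $x$ be a proper suffix of $u_n$, possibly empty. If $x$ is a prefix of $u_n$, then $v\in P_x(v)$, because $\overline\Lambda_n\subset\Lambda_{\tau(n)}$. Otherwise $v\notin P_x(v)$: this holds on $\Lambda_n$ by disjointness, and on its closure by openness. So $f_v^n:P(v)\to V_v$ has degree $d$ for every $v\in\overline\Lambda_n$.

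For $z\in D$ let $y_1,\ldots,y_d$ be the preimages of $z$ in $P(v)$, counted with multiplicity, and put
$$G(v,z)=\prod_{i=1}^d(v-y_i).$$
By Rouch\'e's Theorem and the constancy of the degree, $G$ is continuous on $\overline\Lambda_n\times D$ and holomorphic on $\Lambda_n\times D$. It vanishes exactly when $v\in\Lambda_n$ and $c_n(v)=z$. Its zero set is closed in $\overline\Lambda_n\times D$, which proves properness.

Choose $w$ with angle in $J_{u_n}$ and $|w|^{2^n}=\delta^{3/4}$. By \eqref{eq:radius}, the point $s(v)=\psi_v(w)$ is defined and lies in $P(v)$ for all $v\in\overline\Lambda_n$. The equation $v=s(v)$ means $\Phi(v)=w$. So $v-s(v)$ has at most one zero in $\Lambda_n$, and this zero is simple, by Proposition \ref{prop:A}.

For $v\in\partial\Lambda_n$, the simply connected domain $P(v)$ omits $v$. Integrating along paths in $P(v)$, we obtain a well-defined function
$$\ell(v)=\sum_{i=1}^d\int_{s(v)}^{y_i}\frac{d\zeta}{\zeta-v},\qquad G(v,z)=e^{\ell(v)}(v-s(v))^d\quad\text{on }\partial\Lambda_n.$$
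It is continuous because the family $P(v)$ is open. Thus $G(\cdot,z)$ and $(v-s(v))^d$ are homotopic as maps $\partial\Lambda_n\to\C^*$. By the argument principle (homotopy invariance of the degree), they have equally many zeros in $\Lambda_n$. So $c_n(v)=z$ has at most $d$ solutions there.
\end{proof}

\section{Local connectivity of the boundaries}\label{sec:lc}

The map $\Phi$ sends $\cH_0\cap\cQ$ conformally onto the upper half-disk. For $\theta\in[0,1/2]$, let $X_\theta$ be the cluster set of its inverse at $e(\theta)$. This is a continuum, and we will show that it is a point.

\subsection{Irrational angles}

Keep the notation of \S\ref{ss:para}, and let $S=\{n:a_{n+1}a_{n+2}=01\}$, an infinite set.

\begin{lemma}\label{lm:words}
$\sum_{n\in S}2^{-b(n)}=\infty$.
\end{lemma}
\begin{proof}
This is clear if $b$ is bounded. Otherwise every prefix reappears in $a_1a_2\ldots$, and hence occurs infinitely often. Regard $\tau(n)$ as the parent of $n$. This defines a tree with ancestor relation $\prec$, in which $n$ has depth $b(n)$.

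Every $n\ge1$ has at least two children. To see this, let $0=k_0<k_1<\cdots$ be the shifts at which $u_n$ occurs. The descendants of $n$ are the numbers $n+k_i$ with $i\ge1$, so $n+k_1$ is a child. Put $\beta_i=a_{k_{i-1}+1}\ldots a_{k_i}$. As $\theta$ is irrational, there is a least $i$ with $\beta_i\ne\beta_1$. If $n+k_j\prec n+k_i$ with $1\le j<i$, comparing the last two occurrences of $u_n$ gives $\beta_j=\beta_i$, which is false. So $n+k_i$ is a second child.

Let $u_{n_0}$ be the shortest prefix ending in $01$. Each generation of descendants $n$ of $n_0$ contributes at least $2^{-b(n_0)}$ to $\sum2^{-b(n)}$, so this sum diverges. For such $n$, let $n'$ be the least element of $S$ with $n'\ge n$. The map $n\mapsto n'$ is injective, since $n-2\in S$.

Let $m\prec n'$. If $m\ge n'-n$, then $m-(n'-n)\prec n$. Otherwise $u_m$ is a suffix of $a_{n+1}\ldots a_{n'}$, which contains no $01$, so $m<n_0$. Hence $b(n')\le b(n)+n_0$, and the lemma follows.
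\end{proof}

\begin{proposition}\label{prop:irrational}
If $\theta$ is irrational, then $X_\theta$ is a point.
\end{proposition}
\begin{proof}
The set $X_\theta$ lies in every $\overline\Lambda_n$, hence in every $\Lambda_n$ by \eqref{eq:nest}. For $n\in S$, Lemma \ref{lm:axes} gives $c_n(\Lambda_{n+2})\subset A$.

For large $n\in S$, let $W_n$ be the component of $\Lambda_n\cap c_n^{-1}(D)$ containing $X_\theta$. Let $K_n$ be the component of $W_n\cap c_n^{-1}(A)$ containing $X_\theta$. By Proposition \ref{prop:degree} and the Maximum Modulus Principle, $W_n\setminus K_n$ is an annulus. Composition with $c_n|_{W_n}$ multiplies Dirichlet integrals by at most $2^{b(n)}$, so
$$\operatorname{mod}(W_n\setminus K_n)\ge2^{-b(n)}\operatorname{mod}(D\setminus A).$$
If $n'>n$ also lies in $S$, then $W_{n'}\subset\Lambda_{n+2}$, so $W_{n'}\subset K_n$. These annuli are therefore disjoint and nested around $X_\theta$. Lemma \ref{lm:words} and Gr\"otzsch's inequality finish the proof.
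\end{proof}

\subsection{Rational angles}\label{ss:rational}

Fix $v_*\in X_\theta\cap\mathbb H$, for any $\theta$. Then $v_*\in\cW\setminus\cH$. Let $I(t)$ be the set of limit points of $\psi_v(w)$ as $v\to v_*$ and $w\to e(t)$, where $v$ need not lie in $\cH_0$. This set is compact, $f_{v_*}(I(t))\subset I(2t)$, and
\begin{equation}\label{eq:orbit}
c_j(v_*)\in I(2^j\theta).
\end{equation}
Apply Lemma \ref{lm:compact} to the one or two closed standard arcs of large depth that contain $t$. It gives
\begin{equation}\label{eq:I}
I(t)\subset P_J(v_*)\qquad\text{whenever }t\in J.
\end{equation}
Using shifted arcs, we see that the sets $I(t)$ are pairwise disjoint.

\begin{lemma}\label{lm:rational}
Suppose that $t=2^l\theta$ has period $p$ under doubling. Then either $c_{l+p}(v_*)=c_l(v_*)$, or $I(t)$ contains a fixed point of $f_{v_*}^p$ with multiplier $1$.
\end{lemma}
\begin{proof}
Put $F_v=f_v^p$, $M=2^p$ and $\Psi_v(\zeta)=\psi_v(e(t)e^{-\zeta})$, so that $F_v(\Psi_v(\zeta))=\Psi_v(M\zeta)$. The map $\Psi_v$ is defined for $\re\zeta>-\log r_v$, and $\Psi_v(N)$ means the image of the part of $N$ in this half-plane. Let
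$$Y=\{\rho\le|\zeta|\le M\rho,\ \re\zeta\ge0\}.$$
Take $\rho$ so small that the imaginary points of $Y$ correspond to angles outside the finite orbit of $\theta$. We first show that
\begin{equation}\label{eq:shrink}
\lim_{j\to\infty}\ \limsup_{v\to v_*}\ \diam\Psi_v(M^{-j}Y)=0.
\end{equation}

Each point of $Y$ has a convex relative neighborhood $N$ in $\{\re\zeta\ge0\}$ with the following property. There are simply connected domains $W'\Subset W$ such that $\Psi_v(N)\subset W'$ for $v$ near $v_*$, and $W$ omits the orbit of $v_*$ and a neighborhood of $0$. If the point has positive real part, take for $W$ a small disk in $B_{v_*}\setminus\{0\}$. If it is imaginary, take the piece of a deep shifted arc around its angle, and use \eqref{eq:orbit} and \eqref{eq:I}.

Let $g_j$ be the branch of $F_{v_*}^{-j}$ on $W$ taking $\Psi_{v_*}(\zeta)$ to $\Psi_{v_*}(M^{-j}\zeta)$ for $\zeta\in N$. These branches omit a fixed neighborhood of $0$, so they form a normal family. Every limit maps an open set into the compact, nowhere dense set $\partial B_{v_*}$, so it is constant. Hence $\diam g_j(W')\to0$.

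For fixed $j$ and $v$ near $v_*$, the branch $g_j|_{W'}$ deforms to a branch of $F_v^{-j}$. By connectedness, the image of $W'$ under this branch contains $\Psi_v(M^{-j}N)$. Covering $Y$ by finitely many overlapping sets $N$ proves \eqref{eq:shrink}.

By \eqref{eq:shrink}, the accumulation set of $\Psi_{v_*}(\zeta)$ as $\zeta\to0^+$ consists of fixed points of $F_{v_*}$. It is connected and bounded, so it is a single point $x\in I(t)$. By (F3), $x$ has multiplier $1$ or is repelling.

Suppose $x$ is repelling, and let $\Delta$ be a small disk centered at $x$. Then $F_v(\partial\Delta)\cap\overline\Delta=\varnothing$ for $v$ near $v_*$. By \eqref{eq:shrink} there is $j$ such that $\Psi_v(M^{-j}Y)\subset\Delta$ for all $v$ near $v_*$. The next set $\Psi_v(M^{-j-1}Y)$, if nonempty, is connected, meets $\Delta$, and is mapped into $\Delta$ by $F_v$. It cannot cross $\partial\Delta$, so it lies in $\Delta$. By induction $\Psi_v(M^{-i}Y)\subset\Delta$ for all $i\ge j$. Hence $I(t)\subset\overline\Delta$. As $\Delta$ is arbitrarily small, $I(t)=\{x\}$, and $c_l(v_*)=x$ by \eqref{eq:orbit}.
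\end{proof}

\begin{proposition}\label{prop:H0}
Every $X_\theta$ is a point, and $\cH_0\cup\{0\}$ is a Jordan domain.
\end{proposition}
\begin{proof}
Let $\theta$ be rational. By Lemmas \ref{lm:rational} and \ref{lm:count}, $X_\theta\cap\mathbb H$ is countable.

Suppose $\theta\ne0$. Each point of $X_\theta$ is a limit of parameters $v\in\cH_0\cap\cQ$ for which $|\Phi(v)|\to1$ and $\Phi(v)$ has a non-dyadic angle in $(2^{-k},1/2)$, with $k$ fixed. For these parameters $c_j(v)\in P_{01}(v)$ for some $j<k$. By Lemma \ref{lm:axes}, $X_\theta$ misses $\mathbb R$. So it is a countable continuum, hence a point.

For $\theta=0$ we look at the real dynamics. Each $x\in(0,\pi/2)$ is fixed by $f_v$ for $v=x/\sin^2x$, with multiplier $2x\cot x$. This multiplier decreases from $2$ to $0$. It equals $1$ where $x/\sin^2x$ attains its minimum $v_1$ over $x>0$. So $f_{v_1}$ has a fixed point of multiplier $1$, and the parameters in $(v_1,\pi/2)$ are of type D. For $0<v<v_1$ we have $f_v(x)<x$ for all $x>0$, so $v\in\cH_0$. It follows that $v_1\in X_0$, and that $v_1$ is isolated in $X_0\cap\mathbb R$. The function $\im v$ takes countably many values on the continuum $X_0$, so $X_0\subset\mathbb R$. Thus $X_0=\{v_1\}$.

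With Proposition \ref{prop:irrational} and symmetry, this shows that $\chi^{-1}$ extends continuously to $\overline\D$. Apply Lemma \ref{lm:fill}.
\end{proof}

\subsection{Components of type C}\label{ss:C}

Let $\cU$ be of type C, with entry time $m$.

\begin{lemma}\label{lm:finite}
If $X_\theta\subset\partial\cU$, then $2^m\theta=\theta$. Hence $\overline\cU\cap\overline{\cH_0}$ is finite.
\end{lemma}
\begin{proof}
Suppose $2^m\theta\ne\theta$ and $X_\theta=\{v_*\}$. Then $\theta\neq0$, so $v_*\in\mathbb H$. Choose distinct shifted arcs $J_0\ni\theta$ and $J\ni2^m\theta$ of the same depth. Let $J'\ni2^{m-1}\theta$ be the shifted arc with $2J'=J$. By \eqref{eq:orbit}, \eqref{eq:I} and openness, any $v\in\cU$ near $v_*$ satisfies $v\in P_{J_0}(v)$ and $c_{m-1}(v)\in P_{J'}(v)$.

Then $v\notin P_J$, so $f:P_{J'}\to P_J$ is injective. Also
$$c_m(v)\in P_J\cap B_v=\psi(T_J)=f(\psi(T_{J'})).$$
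So $c_{m-1}(v)\in\psi(T_{J'})\subset B_v$, contrary to the choice of $m$. The other quadrants follow by symmetry.
\end{proof}

By Proposition \ref{prop:H0}, $\mathcal O=\hat\C\setminus\overline{\cH_0}$ is simply connected. For finite $v\in\mathcal O$, the maps $h_v=v\psi_v$ are normalized univalent functions on $\D$, so they extend holomorphically to $v=\infty$. The relation $h_v(w^2)=v^2\sin^2(h_v(w)/v)$ gives $h_\infty(w^2)=h_\infty(w)^2$, so $h_\infty=\mathrm{id}$. Thus $h_v$ is a holomorphic motion of $\D$ over $\mathcal O$. Extend it to $\C$ by (F4). Then
$$\Xi(v)=h_v^{-1}\bigl(v\,c_m(v)\bigr)$$
is locally quasiregular on $\mathcal O\setminus\{\infty\}$. The set $\cU$ is a component of $\Xi^{-1}(\D)$, and $\Xi=\Phi_\cU$ on $\cU$.

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
The map $\Xi$ is nonconstant, so its fibers are discrete. With Lemma \ref{lm:finite}, this shows that $\Phi_\cU$ satisfies the hypothesis of Lemma \ref{lm:criterion}. So $\cU$ is a Jordan domain. Types A and D are covered by Propositions \ref{prop:H0} and \ref{prop:D}.
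\end{proof}

\section{Components of type C are quasidisks}\label{sec:quasi}

We keep the notation of \S\ref{ss:C}.

\begin{lemma}\label{lm:disjoint}
$\overline\cU\cap\overline{\cH_0}=\varnothing$.
\end{lemma}
\begin{proof}
Let $v_*$ be a common point. By symmetry we may assume $v_*\in\overline{\cU\cap\cQ}$ and $X_\theta=\{v_*\}$. By Lemma \ref{lm:finite}, $\theta$ has a period $p$ dividing $m$. Put $F=f_{v_*}^p$ and $M=2^p$.

\textbf{Step 1: the parabolic basin.} The map $f_{v_*}$ has a cycle of exact period $p$ and multiplier $1$. For $\theta=0$ this holds because $v_*=v_1$. Otherwise it follows from Lemma \ref{lm:rational} with $l=0$ and the disjointness of the sets $I(t)$. The other alternative of that lemma would make $v_*$ superattracting.

By (F2), $v_*$ lies in a component $\mathcal B$ of the immediate parabolic basin. This component has period $p$, and $v_*$ is the only singular value of $F:\mathcal B\to\mathcal B$. Let $\alpha$ be the Fatou coordinate on $\mathcal B$ with $\alpha(v_*)=0$. The inverse of $\alpha$ on a petal is defined on a right half-plane. It can be pulled back univalently as long as its image omits $v_*$, and it cannot extend to all of $\C$. So it extends to a univalent map $\sigma:\{\re\zeta>-1\}\to\mathcal B$ with $\sigma(0)=v_*$ and $\sigma(\zeta+1)=F(\sigma(\zeta))$.

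\textbf{Step 2: a limit of the basins $B_v$.} Write $\Phi_\cU(v_*)=e(t)$. If $\theta\ne0$, then $c_m(v_*)\in I(t)\cap I(\theta)$, so $t=\theta$. If $\theta=0$, then Lemma \ref{lm:axes} shows that no $2^jt$ lies in $(1/4,1/2)$, so $t$ is dyadic.

In the Riemann coordinate $\Phi_\cU$ is a finite Blaschke product, so we may approach $v_*$ along a curve on which its angle equals $t$. In both cases we obtain $N\ge1$, parameters $v_k\in\cU$ tending to $v_*$, and $\eta_k\downarrow0$ with
$$c_{pN}(v_k)=\Psi_k(1),\qquad\Psi_k(\zeta)=\psi_{v_k}\bigl(e(\theta)e^{-\eta_k\zeta}\bigr)\quad(\re\zeta>0).$$
By \eqref{eq:bound}, a subsequence of $\Psi_k$ converges to a bounded map $\Psi$ with $\Psi(M\zeta)=F(\Psi(\zeta))$. The point $\Psi(1)=F^N(v_*)\in\mathcal B$ is not fixed, so $\Psi$ is nonconstant. Since $\Psi_k$ is univalent for $|\im\zeta|<\pi/\eta_k$, the limit $\Psi$ is univalent. Its image is a bounded invariant domain that meets $\mathcal B$, so it lies in $\mathcal B$.

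\textbf{Step 3: the image of $\Psi$ contains $v_*$.} Put $\gamma(s)=\Psi(M^{s-N})$ for $s\in\mathbb R$, and $\tilde\gamma=\alpha\circ\gamma$. Then $\gamma(s+1)=F(\gamma(s))$ and $\gamma(N)=\sigma(N)$. Every compact part of $\gamma$ is eventually mapped into the petal, where $\alpha$ is injective. So $\tilde\gamma$ is injective. It satisfies $\tilde\gamma(s+1)=\tilde\gamma(s)+1$ and fixes each integer.

Thus $\tilde\gamma$ projects to an essential simple closed curve through $0$ in $\C/\mathbb Z$. Any such curve is isotopic to $\mathbb R/\mathbb Z$ by an isotopy of the cylinder fixing $0$. Lifting this isotopy gives a homotopy with fixed endpoints from $\tilde\gamma|_{[0,N]}$ to $[0,N]$ that avoids the negative integers.

Translate the homotopy by a large integer $j$ and apply $\sigma$. We get a homotopy in $\mathcal B$ from $F^j\circ\gamma|_{[0,N]}$ to $F^j\circ\sigma|_{[0,N]}$. It avoids $\sigma(0),\ldots,\sigma(j-1)$, which are the singular values of $F^j|_{\mathcal B}$. So it lifts under $F^j$. The two lifts $\gamma$ and $\sigma$ agree at $N$, hence also at $0$. Therefore $\gamma(0)=v_*$.

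By Hurwitz's Theorem, $v_k$ lies in the image of $\Psi_k$ for large $k$. So $v_k\in B_{v_k}$, which contradicts $v_k\in\cU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
By Lemma \ref{lm:disjoint}, $\Xi$ is quasiregular on a neighborhood of $\overline\cU$. There we can write $\Xi=H\circ q$, with $q$ a quasiconformal homeomorphism of $\C$ and $H$ holomorphic. The Jordan domain $q(\cU)$ is a component of $\{|H|<1\}$.

Near each boundary point, the set $\{|H|<1\}$ has the form $\{\re\zeta^k<0\}$ in a conformal coordinate $\zeta$. A Jordan component occupies exactly one of these $k$ sectors. So $\partial q(\cU)$ is a piecewise analytic Jordan curve without cusps, and hence a quasicircle. Therefore $\cU$ is a quasidisk.
\end{proof}

\end{document}
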